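# A short proof that viscous non-resistive MHD has no self-similar blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chae proved that the viscous, non-resistive MHD equations have no backward self-similar solution with a Lipschitz, decaying velocity profile and a rapidly decaying magnetic profile. His proof relies on the Liouville theorems of Nečas–Růžička–Šverák and Tsai in three dimensions, and on Navier–Stokes regularity in two. We give a direct proof of about one page, valid in every dimension and under weaker hypotheses, that uses none of these results. The pressure is controlled by the mean value inequality, and the vorticity is eliminated by one second-derivative test. We also remove the smallness assumption from Chae's theorem on Sobolev profiles and recover his theorem on asymptotically self-similar blow-up.

## 1. Introduction

For $\nu>0$, consider on $\mathbb R^n$ the system

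$$
\begin{aligned}
&\partial_t v+v\cdot\nabla v=\nu\Delta v-\nabla\pi+b\cdot\nabla b,\\
&\partial_t b+v\cdot\nabla b=b\cdot\nabla v,\qquad \operatorname{div}v=\operatorname{div}b=0,
\end{aligned}\tag{1}
$$

where $\pi$ is the total pressure. A backward self-similar solution has the form

$$
(v,b)(x,t)=\frac1{\sqrt{T-t}}\,(V,B)\Big(\frac{x}{\sqrt{T-t}}\Big).\tag{2}
$$

We call a pair $(V,B)$ of divergence-free $C^1$ vector fields a **profile** if, for some distribution $P$,

$$
\nu\Delta V=\tfrac12V+(V+\tfrac12y)\cdot\nabla V-B\cdot\nabla B+\nabla P,\tag{3}
$$

$$
\tfrac12B+(V+\tfrac12y)\cdot\nabla B=B\cdot\nabla V.\tag{4}
$$

If $V,B\in C^1$ and (2) solves (1) on some time interval, then substitution shows that $(V,B)$ is a profile. This also holds for weak solutions, because a vector distribution that annihilates all divergence-free test fields is a gradient. We assume no regularity, growth bound or formula for $P$.

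The main theorem of [1] is the following.

**Theorem A** (Chae [1, Theorem 1.1]). *Let $n\in\{2,3\}$. Suppose that (2) solves (1) for $0<t<T$, and that*

1. *$V,B\in C^1$ are divergence free and $\nabla V\in L^\infty$;*
2. *$V\in L^{p}$ for some $p\in[3,\infty)$ if $n=3$, and $V\in L^2$ if $n=2$;*
3. *$B\in L^q$ for all sufficiently small $q>0$.*

*Then $V=B=0$.*

We prove a stronger statement. Matrices carry the Euclidean (Frobenius) norm.

**Theorem 1.** *Let $n\ge2$, and let $(V,B)$ be a profile with $V$ bounded and $M=\|\nabla V\|_\infty<\infty$. Suppose that $\int|B|^q<\infty$ for one exponent*

$$0<q<\frac{n}{1+2M}.$$

*Then $B=0$ and $V$ is constant.*

Theorem 1 implies Theorem A. Indeed, averaging over unit balls gives $\|V\|_\infty\le M+C\|V\|_{L^p}$, and the only constant in $L^p$ with $p<\infty$ is zero.

### Previous proofs

Chae shows that $B=0$ by following particle trajectories and letting $q\to0$. Equation (3) then becomes Leray's equation, where the main difficulty lies. For this equation he quotes three results:

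- Nečas, Růžička and Šverák [9] for $n=p=3$, whose proof uses Caffarelli–Kohn–Nirenberg regularity theory;
- Tsai [11] for $n=3$ and $p>3$;
- global regularity of the Navier–Stokes equations for $n=2$.

Since $V$ is bounded, the shortest earlier route I know in three dimensions is the bounded case of Tsai's theorem. That proof constructs a pressure by singular integrals, compares it with the given pressure, and obtains polynomial growth from local Stokes estimates. It then applies an exterior barrier and the strong maximum principle to the head pressure.

Pineau and Vicol [10] recently gave a different proof for $B=0$ and $|V|\le C/(1+|y|)$. It requires constructing an element of the kernel of an adjoint operator and proving two-sided Gaussian bounds for it. Wider classes of velocities with $B=0$ are treated in [3, 6, 12] by more elaborate estimates.

### What is new

The simplification lies in Steps 3 and 4 below.

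- **The pressure.** Only an upper bound is needed. Since $\nabla V$ is bounded, the pressure plus a quadratic is subharmonic. The pressure therefore exceeds its local average by at most a constant, and the equation bounds the gradient of that average directly. This replaces the singular integrals, the identification of the pressure and the Stokes estimates.
- **The vorticity.** One explicit function both controls infinity and forces a maximum to occur near any prescribed point. The second-derivative test then shows that the vorticity vanishes at that point. Neither the strong maximum principle nor an adjoint weight is needed.

Beyond calculus and basic facts about distributions, the proof uses three textbook properties of the Laplacian: the mean value inequality, Liouville's theorem, and the following interior regularity statement (Weyl's lemma together with [8, Theorems 10.2 and 10.3]).

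> **(R)** Let $u$ be a distribution. If $\Delta u\in L^\infty_{\rm loc}$, then $u\in C^{1,1/2}_{\rm loc}$. If $\Delta u\in C^{0,1/2}_{\rm loc}$, then $u\in C^2$.

The gain comes from using Chae's hypothesis $\nabla V\in L^\infty$ in the velocity equation as well as the magnetic one. I do not claim to reprove the Navier–Stokes theorems above without that hypothesis.

The other ingredients are known. Step 1 is a stationary form of Chae's small-exponent idea, and the corresponding computation for the Euler vorticity is in Chae–Shvydkoy [2] (see also [4]). The head-pressure identity in Step 2 is from [9]. The function in Step 4 combines a growing barrier, as in [11], with the exponential barrier from Hopf's proof of the strong maximum principle.

Section 3 treats the other two theorems of [1]. It is not needed for Theorem A.

## 2. Proof of Theorem 1

Replace $(V,B)(y)$ by $\nu^{-1/2}(V,B)(\sqrt\nu\,y)$ and $P(y)$ by $\nu^{-1}P(\sqrt\nu\,y)$. This preserves the hypotheses and the value of $M$, so we may assume $\nu=1$. Put

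$$W=V+\tfrac12y.$$

Then $\operatorname{div}W=n/2$, the gradient $\nabla W$ is bounded, and $|W|\le C(1+|y|)$.

### Step 1. The magnetic field vanishes

By (4), $|W\cdot\nabla B|\le(M+\frac12)|B|$. Hence, for $\delta>0$, the $C^1$ function $h=(|B|^2+\delta)^{q/2}$ satisfies

$$
\operatorname{div}(hW)=\tfrac n2h+W\cdot\nabla h\ \ge\ c\,h,\qquad c=\tfrac n2-q\big(M+\tfrac12\big)>0 .
$$

Let $\chi\ge0$ be smooth, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Multiply by $\chi(y/R)$, where $R\ge1$, and integrate by parts. Since $|W|\le CR$ on the support of the cutoff,

$$
c\int_{|y|\le R}h\ \le\ C\int_{R\le|y|\le2R}h,
$$

with $C$ independent of $R$ and $\delta$. Let $\delta\to0$ and then $R\to\infty$. Since $|B|^q$ is integrable, we obtain $B=0$.

### Step 2. The head-pressure identity

Put $Q=P-|y|^2/8$. We have $W\cdot\nabla W=W\cdot\nabla V+\frac12V+\frac14y$, so equation (3) and its divergence read

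$$
\Delta W=W\cdot\nabla W+\nabla Q,\qquad \Delta Q=-\sum_{i,j}\partial_iW_j\,\partial_jW_i.\tag{5}
$$

To justify the second equation for $W\in C^1$, compute $\operatorname{div}(W\cdot\nabla W)$ for mollifications of $W$. These still have divergence $n/2$ and converge to $W$ in $C^1_{\rm loc}$.

By (R), the second equation gives $Q\in C^{1,1/2}_{\rm loc}$, and the first then gives $W\in C^{1,1/2}_{\rm loc}$. Both right sides in (5) are now in $C^{0,1/2}_{\rm loc}$, so $Q,W\in C^2$.

Define

$$
H=Q+\tfrac12|W|^2,\qquad L=\Delta-W\cdot\nabla,\qquad |\Omega|^2=\sum_{i<j}(\partial_iV_j-\partial_jV_i)^2 .
$$

The first equation in (5) gives $W\cdot\Delta W=W\cdot\nabla H$. Also, $\Delta H=\Delta Q+|\nabla W|^2+W\cdot\Delta W$. Therefore

$$
LH=|\nabla W|^2-\sum_{i,j}\partial_iW_j\,\partial_jW_i=|\Omega|^2.\tag{6}
$$

### Step 3. An upper bound for $H$

By (5), $\Delta Q$ is bounded, so $Q+A|y|^2$ is subharmonic for some constant $A>0$. Let $\rho\ge0$ be a smooth radial function of integral $1$, supported in the unit ball. Since $\rho*|y|^2\le|y|^2+1$, the mean value inequality gives

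$$Q\le\rho*Q+A.$$

By the first equation in (5),

$$
\nabla(\rho*Q)=(\Delta\rho)*W-\rho*(W\cdot\nabla W)=O(1+|y|).
$$

Integrating along rays gives $\rho*Q=O(1+|y|^2)$. Hence

$$
H(y)\le C(1+|y|^2).\tag{7}
$$

### Step 4. The vorticity vanishes

Fix $a\in\mathbb R^n$. Write $r=|y-a|$ and $K=\|V\|_\infty+|a|/2$, so that

$$W\cdot(y-a)\ge \tfrac12r^2-Kr.$$

For $\varepsilon>0$ define

$$
g(r)=\exp\Big(\frac{r^2}4-Kr-\frac r\varepsilon\Big),\qquad \varphi(y)=\varepsilon\int_0^{r}s\,g(s)\,ds .
$$

The gradient $\nabla\varphi=\varepsilon g(r)(y-a)$ is $C^1$, including at $y=a$. Thus $\varphi\in C^2$, and

$$
L\varphi=\varepsilon g(r)\Big(n+\frac{r^2}2-Kr-\frac r\varepsilon-W\cdot(y-a)\Big)\le g(r)\,(n\varepsilon-r).\tag{8}
$$

Since $\varphi$ grows faster than any polynomial, (7) shows that $H-\varphi$ attains a global maximum at some point $y_\varepsilon$. There its gradient vanishes and its Laplacian is nonpositive, so $LH\le L\varphi$. With $r_\varepsilon=|y_\varepsilon-a|$, equations (6) and (8) give

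$$
0\le|\Omega(y_\varepsilon)|^2\le g(r_\varepsilon)\,(n\varepsilon-r_\varepsilon).
$$

It follows that

$$
|y_\varepsilon-a|\le n\varepsilon\qquad\text{and}\qquad|\Omega(y_\varepsilon)|^2\le n\varepsilon\,e^{n^2\varepsilon^2/4}.
$$

Letting $\varepsilon\to0$ gives $\Omega(a)=0$.

Since $a$ was arbitrary, $V$ is curl free. It is also divergence free, hence harmonic. Being bounded, it is constant. $\qquad\blacksquare$

## 3. The other two theorems of Chae

### Sobolev profiles, without smallness

Theorem 1.2 of [1] is the following statement under the additional assumption that $\|\nabla V\|_\infty+\|\nabla B\|_\infty$ is small. To remove that assumption, we first show that $B$ has compact support, in the spirit of the vorticity argument in [2].

**Corollary 2.** *Let $n\ge2$ and $m>n/2+1$. Every profile with $V,B\in H^m(\mathbb R^n)$ is zero.*

*Proof.* By Sobolev embedding, $V$ and $\nabla V$ are bounded. By Theorem 1, it suffices to show that $B$ has compact support.

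Let $\mu(R)=\max_{|y|=R}|\nabla V|$. Summing the squared Sobolev inequality over the unit lattice cubes $D$ gives

$$\sum_D\|\nabla V\|_{L^\infty(D)}^2\le C\|V\|_{H^m}^2.$$

(For noninteger $m$, use the Slobodeckij norm on each cube.) A given cube meets the sphere $|y|=R$ only for $R$ in an interval of length at most $\sqrt n$. Hence $\mu\in L^2(0,\infty)$, and by Cauchy–Schwarz,

$$
\int_1^\infty\frac{\mu(R)}R\,dR<\infty.\tag{9}
$$

With $W=V+y/2$, equation (4) gives

$$
\operatorname{div}(|B|^2W)=\big(\tfrac n2-1\big)|B|^2+2B\cdot(B\cdot\nabla V)\ge-2|\nabla V||B|^2 .
$$

Set

$$
I(R)=\int_{|y|=R}|B|^2\,dS,\qquad F(R)=\int_{|y|=R}|B|^2\,W\cdot\frac yR\,dS .
$$

For $R\ge R_0=1+4\|V\|_\infty$ we have $RI/4\le F\le RI$. The divergence theorem therefore yields

$$F'\ge-2\mu I\ge-8\mu F/R\qquad(R\ge R_0).$$

Suppose that $F(R_1)>0$ for some $R_1\ge R_0$. This differential inequality and (9) give $F\ge c>0$ on $[R_1,\infty)$. Then $I(R)\ge c/R$ there, which contradicts $B\in L^2$. Hence $F=I=0$ on $[R_0,\infty)$, and $B$ has compact support. $\qquad\blacksquare$

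### Asymptotically self-similar solutions

The next statement is Theorem 1.3 of [1], with its hypotheses written in similarity variables as in the proof given there. The deduction follows Chae's strategy and uses two standard results on the Cauchy problem.

- **Commutator estimate** (Kato–Ponce [7]). For $m>0$ and $J=(1-\Delta)^{m/2}$,
$$\|J(fg)-fJg\|_2\le C\big(\|\nabla f\|_\infty\|g\|_{H^{m-1}}+\|f\|_{H^m}\|g\|_\infty\big).$$
- **Local existence** (Fefferman–McCormick–Robinson–Rodrigo [5]). For $n\in\{2,3\}$ and $m>n/2$, divergence-free data in $H^m$ generate a unique solution of (1) in $C([0,\tau];H^m)$. The time $\tau>0$ depends only on $m$, $\nu$ and a bound for the norm of the data.

**Corollary 3.** *Let $n\in\{2,3\}$ and $m>n/2+1$. Let $z=(v,b)\in C([0,T);H^m)$ be a classical solution of (1), and put*

$$Z_t(y)=\sqrt{T-t}\;z\big(\sqrt{T-t}\,y,\ t\big).$$

*Suppose that $Z=(V,B)$ satisfies conditions 1–3 of Theorem A, and that*

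$$
\sup_{0<t<T}\|Z_t-Z\|_{L^1}<\infty,\qquad\lim_{t\uparrow T}\|\nabla(Z_t-Z)\|_\infty=0 .
$$

*Then $Z=0$, and $z$ extends to a solution in $C([0,T+\delta];H^m)$ for some $\delta>0$.*

*Proof.* Averaging over balls of radius $R$ gives $\|f\|_\infty\le R\|\nabla f\|_\infty+CR^{-n}\|f\|_1$. Apply this to $f=Z_t-Z$, and let $t\uparrow T$ and then $R\to\infty$. It follows that $Z_t\to Z$ uniformly. Consequently, as $\lambda\to0$, the rescaled solutions

$$
\lambda z(\lambda x,T+\lambda^2s)=(-s)^{-1/2}\,Z_{T+\lambda^2s}\big(x/\sqrt{-s}\big)
$$

converge uniformly on $\mathbb R^n\times[-2,-1]$ to $(-s)^{-1/2}Z(x/\sqrt{-s})$. The nonlinear terms of (1) are divergences of quadratic expressions, so this limit is a weak solution. Thus $Z$ is a profile, and Theorem 1 together with condition 2 gives $Z=0$. The hypothesis on gradients now says that

$$G(t):=\|\nabla z(t)\|_\infty=o\big((T-t)^{-1}\big).$$

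Next we perform the usual $H^m$ energy estimate, justified by Friedrichs mollification. Apply $J$ to the two evolution equations and pair them with $Jv$ and $Jb$. The pressure and the leading transport terms integrate to zero. The terms $\int(b\cdot\nabla Jb)\cdot Jv$ and $\int(b\cdot\nabla Jv)\cdot Jb$ cancel, and the viscous term has a favourable sign. The remaining commutators contribute at most $CG\|z\|_{H^m}^2$. Therefore

$$
\|z(t)\|_{H^m}\le\|z(t_0)\|_{H^m}\exp\Big(C_0\int_{t_0}^tG\Big),\qquad t_0\le t<T.\tag{10}
$$

Choose $t_0$ so that $C_0G(t)\le\frac1{2(T-t)}$ on $[t_0,T)$. Sobolev embedding and (10) give

$$G(t)\le C\|z(t)\|_{H^m}\le C'(T-t)^{-1/2}.$$

So $G$ is integrable up to $T$, and (10) shows that $\|z(t)\|_{H^m}$ stays bounded. Local existence, applied at a time close enough to $T$, extends $z$ beyond $T$. $\qquad\blacksquare$

Corollary 1.1 of [1] follows by contraposition.

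## References

1. D. Chae, *Nonexistence of self-similar singularities in the viscous magnetohydrodynamics with zero resistivity*, J. Funct. Anal. 254 (2008), 441–453; arXiv:math/0703830.
2. D. Chae and R. Shvydkoy, *On formation of a locally self-similar collapse in the incompressible Euler equations*, Arch. Ration. Mech. Anal. 209 (2013), 999–1017; arXiv:1201.6009.
3. D. Chae and J. Wolf, *On the Liouville type theorems for self-similar solutions to the Navier–Stokes equations*, Arch. Ration. Mech. Anal. 225 (2017), 549–572; arXiv:1609.06962.
4. P. Constantin, M. Ignatova and V. Vicol, *On putative self-similarity for incompressible 3D Euler*, arXiv:2602.17570 (2026).
5. C. L. Fefferman, D. S. McCormick, J. C. Robinson and J. L. Rodrigo, *Higher order commutator estimates and local existence for the non-resistive MHD equations and related models*, J. Funct. Anal. 267 (2014), 1035–1056.
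6. C. Guevara and N. C. Phuc, *Leray's self-similar solutions to the Navier–Stokes equations with profiles in Marcinkiewicz and Morrey spaces*, arXiv:1509.08177.
7. T. Kato and G. Ponce, *Commutator estimates and the Euler and Navier–Stokes equations*, Comm. Pure Appl. Math. 41 (1988), 891–907.
8. E. H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.
9. J. Nečas, M. Růžička and V. Šverák, *On Leray's self-similar solutions of the Navier–Stokes equations*, Acta Math. 176 (1996), 283–294.
10. B. Pineau and V. Vicol, *On rotated backwards self-similar solutions of the incompressible 3D Navier–Stokes equations*, arXiv:2607.09619 (2026).
11. T.-P. Tsai, *On Leray's self-similar solutions of the Navier–Stokes equations satisfying local energy estimates*, Arch. Rational Mech. Anal. 143 (1998), 29–51.
12. Z. Zhang and C. Zhao, *Rigidity results for Leray's self-similar solutions of the Navier–Stokes equations in Morrey spaces*, arXiv:2612.16858 (2026).
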